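# A (5/4+ε)-Approximation for Flexible Graph Connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the unweighted Flexible Graph Connectivity problem (FGC), each edge of a graph is either safe or unsafe. The task is to find a smallest connected spanning subgraph that survives the failure of any one unsafe edge. When all edges are unsafe, this is the 2-Edge-Connected Spanning Subgraph problem, for which a ratio slightly below 5/4 is known. For FGC, the best known ratio has remained at about 10/7. We give a deterministic polynomial-time (5/4+ε)-approximation for FGC, for every constant ε>0.

## 1 Introduction

The links of a network are seldom equally reliable, and protecting against the failure of a link that never fails is wasteful. Adjiashvili, Hommelsheim, and Mühlenthaler [AHM22] introduced *Flexible Graph Connectivity* (FGC) to model this. We study its unweighted version. The input is an undirected multigraph G=(V,E) whose edges are labelled *safe* or *unsafe*. A graph is *flexibly connected* (FC) if it is connected and has no unsafe bridge. Given an FC graph G, the goal is to find an FC spanning subgraph with the fewest edges. We denote this minimum by opt=opt(G).

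With only safe edges, FGC asks for a spanning tree. With only unsafe edges, it is the 2-Edge-Connected Spanning Subgraph problem (2ECSS), so FGC is APX-hard [Fer98]. Earlier algorithms for FGC call a ρ-approximation for 2ECSS as a subroutine. This gave the ratio 3ρ/4+1/2 in [AHM22]. Boyd, Cheriyan, Haddadan, and Ibrahimpur [BCHI24] improved it to 4ρ/(2ρ+1), which is 16/11 for ρ=4/3. Hyatt-Denesik, Jabal Ameli, and Sanità [HJS24] then obtained 10/7.

Meanwhile, Bosch-Calvo, Garg, Grandoni, Hommelsheim, Jabal Ameli, and Lindermayr [BGG+25] reached ρ=5/4 for 2ECSS. Hommelsheim, Lindermayr, and Liu [HLL25] lowered this by a tiny constant. These advances move the ratio for FGC only marginally below 10/7, and even ρ=1 would give just 4/3 through [BCHI24]. We show that the gap between the two problems can be closed almost entirely.

**Theorem 1.** *For every constant ε>0, there is a deterministic polynomial-time (5/4+ε)-approximation algorithm for FGC.*

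### 1.1 Related Work

The ratio for 2ECSS went from 3/2 [KV94] to 17/12 [CSS01], 4/3 [SV14, HVV19], 1.326 [GGJ23], and 1.3+ε [KN23], before the two results above. For the vertex-connectivity analogue, the best published ratio is 21/16+ε [JKN26]. Several of the recent algorithms rely on maximum triangle-free 2-matchings. These can be computed exactly [Har24, Pal23], and approximated by local search [BGJ23, KN25].

Weighted FGC has a 2-approximation [BCHI24]. Versions with more failures are studied in [BCHI24, IV25], and a version with unsafe vertices in [HJS24].

## 2 Overview of our Approach

We follow the plan of [BGG+25]: reduce to structured graphs, start from a triangle-free cover with 1/4 credit per edge, and glue small cycles to one large component inside a block of the component graph. The main obstacle is that a 2-edge cover is not a lower bound for FGC, because a vertex may be attached by a single safe edge. We therefore introduce a different relaxation, in which some vertices stay uncovered. We show how to approximate it, and how to glue in the presence of uncovered vertices.

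Fix 0<ε≤1 and let n=|V|. We write |H| for the number of edges of H, and H/W for H with the vertex set W contracted. We abbreviate 2-vertex-connected as 2VC. Give safe edges capacity 2 and unsafe edges capacity 1. A graph is then FC exactly when every cut has capacity at least 2.

A graph Q is a *u,u′-connector* if adding a new unsafe edge uu′ makes it FC; we allow u=u′. An FC graph is a connector for any two of its vertices. A u–u′ path with trees of safe edges attached is also a u,u′-connector. The following fact is immediate from the cut condition, and we use it without further mention.

**Fact 1.** *Contraction preserves being FC. If H has an FC subgraph H′ and H/V(H′) is FC, then H is FC. Replacing an unsafe edge uu′ of an FC graph by a u,u′-connector whose other vertices are new gives an FC graph.*

The first step is a reduction in the style of [HVV19, GGJ23], proved in Appendix A. An FC subgraph H with 2≤|V(H)|≤7 is *contractible* if every feasible solution has at least (4/5)|H| edges with both ends in V(H).

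**Definition 1.** A graph is *structured* if it is simple and 2VC, and the following hold.

- **(S1)** Any vertex set that separates two sets of at least two vertices each has size at least 3.
- **(S2)** There is no contractible subgraph.

**Lemma 1.** *Suppose a polynomial-time algorithm finds a solution of size at most (5/4+ε)opt−2 on structured graphs with n>10/ε. Then FGC has a polynomial-time (5/4+ε)-approximation.*

From now on G is structured and n>10/ε, except in Appendix A. The second step computes our lower bound (Appendix B). A *safe cluster* is a connected component, possibly a single vertex, of the spanning subgraph formed by the safe edges.

**Definition 2.** An *anchored cover* is a family of vertex-disjoint paths and cycles that meets every safe cluster. Its paths may be single vertices, and its cycles must have length at least 4.

**Lemma 2.** *For every constant δ>0, one can compute in polynomial time an anchored cover with at most opt−n+2+2δn paths.*

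The third step turns the cover into a solution. We keep track of its size with credits.

**Definition 3.** A *configuration* is a partition of V into *parts* of the following kinds, each with its own edges and credit.

| Part | Description | Credit |
|---|---|---|
| core | an FC subgraph with at least 3 vertices | 2 |
| small cycle | a cycle of length k∈{4,5,6,7} | k/4 |
| idle vertex | a single vertex | 5/4 |
| free path | a path with k≥1 vertices | (k+9)/4 |
| tail | a path t₁…t_k, with an edge t₀t₁ to a vertex t₀ of a core | (k+3)/4 |

We require that every safe cluster contains a non-idle vertex, and that all tails are attached to the same core. The *cost* of a part is its number of edges plus its credit, and costs add up over parts. A configuration is *path-free* if it has no free paths and no tails.

The transformation has two stages, given in Appendix C and Section 3.

**Lemma 3 (Path Elimination).** *Any configuration can be transformed in polynomial time into a path-free configuration of no larger cost.*

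**Lemma 4 (Gluing).** *Given a path-free configuration with a core and at least one other non-idle part, one can compute in polynomial time a path-free configuration with a core, fewer parts, and no larger cost.*

*Proof of Theorem 1.* Apply Lemma 2 with δ=ε/10, and let p be the number of paths obtained. Make the paths free paths, the cycles of length at most 7 small cycles, the longer cycles cores, and the uncovered vertices idle. A free path with k vertices costs 5(k+1)/4, and every other part costs at most 5/4 per vertex. So the cost is at most (5/4)(n+p).

Apply Lemma 3. If there is no core afterwards, declare one small cycle a core, which raises the cost by at most 1. Apply Lemma 4 until only one core and idle vertices remain. Attach the idle vertices to the core by a forest of safe edges, using one edge per vertex.

The result is feasible. Since the 2 credits of the core are unspent, its size is at most

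$$\tfrac54(n+p)-1\;\le\;\tfrac54\,\mathrm{opt}+\tfrac32+\tfrac{\varepsilon n}{4}\;\le\;\left(\tfrac54+\varepsilon\right)\mathrm{opt}-2 .$$

The last inequality uses opt≥n−1, which gives n≤2·opt and opt≥9/ε. Lemma 1 completes the proof. ∎

We now prepare the proof of Lemma 4. Given a path-free configuration, contract each part to a node and delete loops. This gives the *component graph* Ĝ. Its *blocks* are its maximal connected subgraphs without a cut node. Since G is 2VC, an idle vertex is never a cut node of Ĝ. A block is *proper* if it contains at least two non-idle parts.

Let C be a non-idle part. The components of G−V(C) correspond to the blocks containing C, and we write Z(C,B) for the component corresponding to B. It contains a non-idle part exactly when B is proper. The *ports* of C in B are the vertices of C with a neighbor in Z(C,B).

The next lemma plays the role of the Local 3-Matching Lemma of [BGG+25].

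**Lemma 5.** *A non-idle part has at least two ports in each block containing it. A small cycle has at least three ports in each proper block containing it.*

*Proof.* The ports separate the other vertices of the part from Z(C,B). The first claim follows because G is 2VC. In the second, Z(C,B) has at least three vertices and C has at least four, so (S1) applies. ∎

## 3 Gluing

Throughout this section the configuration is path-free. We begin with the operations used to merge parts.

Let R be a non-idle part of a block B. A *patch* at R in B, with ends u,u′∈V(R), consists of a nonempty set 𝒜 of parts inside Z(R,B) and a u,u′-connector Q⊆G on the vertex set V(𝒜)∪{u,u′}. Its *gain* is

$$\mathrm{cost}(\mathcal A)+1-|Q| .$$

If R is a core, we can replace R and 𝒜 by the single core R∪Q. This changes the cost by 1 minus the gain. It therefore suffices to find a patch of gain at least 1 at a core.

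Every cycle F of B through R gives a patch, consisting of the edges of F and of the parts on F other than R. Each of these parts contributes its credit minus 1 to the gain. The contributions are **1 for a core, (k−4)/4 for a k-cycle, and 1/4 for an idle vertex**.

The gain can be raised by changing how F passes through a small cycle C≠R. Suppose F uses distinct ports x,x′ of C. An *x,x′-route* consists of a set 𝒜′ of parts outside V(C)∪Z(C,B) and an x,x′-connector Q′⊆G on V(C)∪V(𝒜′). Its *bonus* is

$$\mathrm{cost}(\mathcal A')+|C|-|Q'| .$$

The parts in 𝒜′ lie in Z(R,B) and are not on F. Substituting Q′ for C thus gives a patch whose gain is larger by the bonus. For example, if x and x′ are adjacent on C, then C−xx′ is a route of bonus 1.

Let R and C be distinct non-idle parts of B. A cycle of B through both is *good* if it uses two distinct ports of R and two distinct ports of C. The next two statements follow the rerouting arguments of [BGG+25].

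**Lemma 6.**
1. *Every port u of R is used by some good cycle.*
2. *Suppose a good cycle uses the port u of R and the ports x,x′ of C, and let y be a third port of C. Then some good cycle uses u, y, and one of x,x′.*

*Proof.* In B, split R and C into their ports. A good cycle becomes a pair of disjoint paths between the two port sets.

For (2), B−C is connected, so there is a path from y to a port of R that avoids the other ports of C. Follow it until it first meets one of the two given paths or a port of R. If it meets a given path, let it replace the initial segment of that path. Otherwise, let it replace the path that does not end at u.

For (1), we claim that no single vertex meets all paths between the port sets. A node other than R and C does not, because B has no cut node. A port of C does not, because C has another port by Lemma 5 and B−C is connected. The same holds for a port of R. By Menger's theorem, a good cycle exists. If it does not use u, apply (2) with R and C exchanged. ∎

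**Corollary 7.** *Let u be a port of R, and let C be a small cycle of length 4 or 5. Then one of the following holds.*
1. *Some good cycle uses u and two adjacent vertices of C.*
2. *C=v₁…v₅ has exactly the ports v₁,v₃,v₄, and each of the pairs {v₁,v₃} and {v₁,v₄} is used together with u by some good cycle.*

*Proof.* Suppose (1) fails. Take a good cycle using u, and name its ports on C as v₁ and v₃. By Lemma 6(2), no common neighbor of v₁ and v₃ on C is a port. Since C has three ports, it is a 5-cycle, and by symmetry v₄ is a port. Lemma 6(2) gives a good cycle using u, v₁, and v₄. For the same reason as before, v₅ is not a port. ∎

A small cycle C=v₁…v_k is *sparse* in a proper block B if its set X of ports can be labelled as

- X={v₁,v₃,v₄}, with k=5, or
- X={v₁,v₃,v₅}, with k∈{6,7}.

The components of C−X are its *gaps*. The *ends* of a gap are the two ports next to it on C. There are at least two gaps, and any two share an end. Each gap is a single vertex, except for v₆v₇ when k=7.

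**Lemma 8.** *Let C be a k-cycle that is sparse in B. One can find a gap, with ends x and x′, such that one of the following holds.*
1. *There is an x,x′-route of bonus at least (8−k)/4.*
2. *Some vertex of the gap is a port of C in a proper block B′≠B.*

*Proof.* Suppose (2) fails for every gap. Then each component of G−V(C) adjacent to a gap consists of idle vertices. Let I be the union of these components and the gaps. All neighbors of I outside I lie in X.

Every idle vertex of I has a safe path to a non-idle vertex, and the first such vertex lies on C. Hence C, together with a safe forest, forms an FC graph H on X∪I with |I|+3 edges. We distinguish four cases.

**(a) |I|≥5.** Then H is a route for the ends of any gap. Each of its idle vertices costs 5/4 and adds one edge. The bonus is therefore (|I|+3−k)/4≥(8−k)/4.

**(b) Two gaps lie in the same component of G[I].** Then two vertices a,a′ in different gaps are joined by a path P whose inner vertices, if any, are idle. We may assume that a is a gap by itself. Let x be the common end of the two gaps. Let y be the other end of {a}, and z the other end of the gap of a′.

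- If a′ is adjacent to x on C, go from x to a, along P to a′, and then along C, away from x, to y.
- Otherwise, go from x along the two-vertex gap to a′, along P to a, and then along C through y to z.

Either way we obtain a path between the ends of a gap. It contains V(C) and consists of P and k−2 edges of C. Its bonus is at least 1.

**(c) Every vertex of some gap has a safe path to X.** Delete this gap from C. What remains is a path between its ends. Reattach the gap vertices by a safe forest, using additional idle vertices of I where needed. The resulting tree is a route of bonus at least 1.

**(d) Otherwise.** The components of G[I] correspond one-to-one to the gaps, and each component J contains a vertex with no safe path to X.

Take any feasible solution and contract V∖J. The result is FC and has |J|+1 vertices. It cannot be a tree, since all edges of an FC tree are safe. So the solution has at least |J|+1 edges incident with J.

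Summing over the components, the solution has at least |I|+2 edges inside V(H). Since 2≤|I|≤4, the graph H has at most 7 vertices and |I|+2≥(4/5)(|I|+3). Thus H is contractible, contradicting (S2). ∎

In the second outcome, the other block pays for the deletion of an edge of C, as for the non-local cycles of [BGG+25].

**Lemma 9.** *Let C be sparse in B, and let a be a vertex of a gap with ends x,x′. A patch at C in a block B′≠B, with distinct ends a and a′, gives an x,x′-route whose bonus equals the gain of the patch.*

*Proof.* Add new unsafe edges xx′ and aa′ to C. We find an edge e of C whose deletion leaves this graph 2-edge-connected.

If a′ lies in the same gap as a, take e to be the edge of C between them. Otherwise, assume by symmetry that a is adjacent to x, and take e=xa. The path C−e runs from a to x, and a′ occurs on it no earlier than x′. Hence each of its edges lies on a cycle with aa′ or with xx′.

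Let (𝒜,Q) be the patch. Replacing the new edge aa′ by Q shows that (C−e)∪Q is an x,x′-connector. Its bonus is cost(𝒜)+1−|Q|. ∎

**Lemma 10.** *Let R be a non-idle part of a proper block B, and let u be a port of R in B. One can compute a patch at R in B of gain at least 1/2, with distinct ends one of which is u. If B−R contains a core or a small cycle of length 4, the gain is at least 1.*

*Proof.* We use induction on the number of vertices of Z(R,B). Choose a non-idle part C≠R of B, preferring a core or a 4-cycle.

If C is a core, a good cycle using u has gain at least 1. If C is a 6-cycle or a 7-cycle, it has gain at least 1/2. If C is a 4-cycle or a 5-cycle and Corollary 7(1) holds, the route of bonus 1 gives gain at least 1.

In the remaining case, C is a sparse 5-cycle. For each of its gaps, some good cycle uses u and the ends of that gap. Apply Lemma 8. Its first outcome gives a route of bonus at least 3/4. In the second outcome, Z(C,B′) is a proper subset of Z(R,B), so induction and Lemma 9 give a route of bonus at least 1/2. In both outcomes the gain is at least 1/4+1/2.

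There is at most one recursive call, so the construction takes polynomial time. ∎

Lemmas 8–10 together give the following.

**Corollary 11.** *If a k-cycle is sparse in B, one can find a gap and a route between its ends with bonus at least min{1/2,(8−k)/4}. With this route, the cycle contributes at least 3/4 to the gain if k=5, and at least 1 if k∈{6,7}.*

### 3.1 Proof of Lemma 4

Let L be a core. Since another non-idle part exists, L lies in a proper block B. We find a patch at L in B of gain at least 1. Its ends may coincide.

**(a) B−L contains a core or a 4-cycle.** Apply Lemma 10.

In the remaining cases, every node of B−L contributes at least 1/4.

**(b) B contains a 5-cycle C.** Apply Corollary 7 with R=L. Its first outcome gives gain at least 5/4, so suppose the second holds. By symmetry, assume that Corollary 11 gives a v₁,v₃-route. Let F be a good cycle using v₁ and v₃.

If F has a node other than L and C, the gain is at least 3/4+1/4. Otherwise, some edge joins v₃ to L. Together with a path from v₄ to L through B−C, it forms a cycle that uses the adjacent ports v₃ and v₄. The gain is then at least 5/4.

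**(c) All non-idle parts of B−L are 6-cycles or 7-cycles.** Let C=v₁…v_k be one of them, and take a cycle of B through L and C. If it has at least two further nodes, its gain is at least 1. So we may assume that an edge e joins C to L.

Suppose B has a third non-idle part C′. Since B is a block, it contains an L–C path through C′. With e, this path forms a cycle of gain at least 1/2+1/2. So we may assume that all other nodes of B are idle.

By (S1), no two vertices outside L separate the rest of C from L. Menger's theorem gives three paths in G from distinct vertices of C to L, disjoint outside L, with inner vertices outside C and L. These inner vertices are idle vertices of B, because an idle vertex is not a cut node. Any two of the three paths therefore give a cycle of B through L and C.

If two of them start at adjacent vertices of C, the route of bonus 1 finishes the proof. Otherwise, we may assume they start at v₁, v₃, and v₅. Suppose C has a further port y in B.

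- **k=6.** Follow a path from y toward L through B−C. If it meets one of the three paths outside L, continue along the first one it meets. The resulting path avoids the other two outside L. Since y has two neighbors on C among v₁,v₃,v₅, some cycle through L uses adjacent ports of C.
- **k=7.** If one of the three paths has an inner vertex, we already have gain at least 3/4+1/4. Otherwise all three are single edges. The vertex y is adjacent on C to one of v₁,v₃,v₅, so again some cycle through L uses adjacent ports of C.

In these cases the gain is at least 1. If there is no further port, C is sparse, and every pair of its ports is used by a cycle through L. Corollary 11 then gives gain at least 1. ∎

# Appendix

## A A Reduction to Structured Graphs

We prove Lemma 1. Let f(x)=max{5x/4,(5/4+ε)x−2}. For x,y≥0 and 0≤d≤x,

$$f(x)+f(y)\le f(x+y),\qquad f(x-d)+\tfrac54 d\le f(x).$$

We give a recursive algorithm that returns at most f(opt(G)) edges.

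Call a smaller instance G′ a *replacement* for G if, for some d≥0, the following hold: opt(G′)≤opt(G)−d, and any solution of G′ can be turned efficiently into a solution of G with at most 5d/4 more edges. By the second inequality, recursing on a replacement preserves the bound. The algorithm uses the first applicable rule below.

**(a) n≤10/ε.** Solve the instance by enumeration.

**(b) G has a loop or a cut vertex.** Delete a loop. At a cut vertex, split G into two graphs sharing that vertex and solve both. A subgraph is feasible exactly when both restrictions are, so the first inequality applies.

**(c) G has parallel edges e,e′.** Assume the capacity of e is at most that of e′. Then G−e is a replacement with d=0.

Indeed, if an optimum contains e but not e′, exchange them. If it contains both, remove e. This can destroy feasibility only by making e′ an unsafe bridge. Since G is 2VC, an edge not parallel to e crosses the corresponding cut, and we add it.

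**(d) G has a contractible subgraph H.** Then G/V(H) is a replacement with d=(4/5)|H|. To test whether H is contractible, try every set of edges inside V(H), together with all other edges of G.

**(e) (S1) fails.** There are vertices u,v and a partition (V₁,V₂) of V∖{u,v}, with 2≤|V₁|≤|V₂| and no edge between V₁ and V₂. Let G₁ consist of the edges incident with V₁, and let G₂=G−V₁. Both graphs are connected, since G is 2VC.

We adapt the solution types of [GGJ23]. Call a spanning subgraph Sᵢ of Gᵢ *admissible* if Sᵢ/{u,v} is FC. Let λ(Sᵢ) be the minimum capacity of a u–v cut in Sᵢ, truncated at 2. The cut condition gives:

> S₁∪S₂ is feasible if and only if S₁ and S₂ are admissible and λ(S₁)+λ(S₂)≥2.

An admissible Sᵢ with λ(Sᵢ)=0 has exactly two components. Adding one edge of Gᵢ therefore makes λ(Sᵢ) positive.

Suppose first that |V₁|≥2/ε. Solve G₁/{u,v} and G₂/{u,v} recursively, and add at most one edge to each solution to make λ positive. The two optima sum to at most opt(G), and each is at least 2/ε. The total size is thus at most (5/4+ε)opt(G)−4+2.

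Otherwise, compute by enumeration the minimum size m_j of an admissible S₁ with λ(S₁)≥j, for j=0,1,2. Here m₂ may be infinite, and m₀≤m₁≤m₀+1. In each of the following cases we obtain a replacement. We write S₁∪S₂ for an optimum of G.

**(e.1) m₂=m₀.** Use G₂/{u,v}, with d=m₀. The graph S₂ is a solution of it. Conversely, any solution extends by a subgraph attaining m₂.

**(e.2) m₀=m₁<m₂.** Replace G₁ by a new vertex joined to u and v by two unsafe edges, and set d=m₁−2.

Replacing S₁ by these two edges is feasible unless λ(S₂)=0. In that case λ(S₁)=2, so |S₁|≥m₁+1, and we can afford one more edge in S₂. Conversely, every solution of the new instance uses both new edges, and we replace them by a subgraph attaining m₁.

**(e.3) m₁=m₀+1.** Replace G₁ by one new edge uv, which is safe exactly when m₂=m₁. Set d=m₀.

If λ(S₁)=0, omit the new edge. Otherwise |S₁|≥m₀+1, and we use it. This is feasible unless the new edge is unsafe and λ(S₂)=0. In that case |S₁|≥m₂≥m₀+2, which pays for one more edge in S₂.

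Conversely, if a solution omits the new edge, extend it by a subgraph attaining m₀. If it uses the edge, replace the edge by a subgraph attaining m₂ when it is safe, and m₁ when it is unsafe.

**(f) Otherwise.** The graph is structured, and we call the given algorithm.

Every recursive call decreases |V|+|E|. Whenever there are two calls, they divide the edges between them. The running time is therefore polynomial. ∎

## B Computation of an Anchored Cover

We prove Lemma 2. Let p* be the minimum number of paths in an anchored cover.

**Lemma 12.** *p\*≤opt−n+2.*

*Proof.* Grow a subgraph K of an optimum solution, starting from one vertex r. While K is not spanning, take an edge of the optimum that leaves V(K). If it is safe, add it with its new end. If it is unsafe, it is not a bridge. It then starts an *ear*: a path or cycle of the optimum that returns to K and has all its inner vertices outside K. Add this ear.

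The quantity |K|−|V(K)| starts at −1. It grows by 1 with each ear and is unchanged by the other steps. So there are at most opt−n+1 ears.

The vertex r and the interiors of the ears form disjoint paths. They meet every safe cluster, because the first vertex of a cluster to enter K is not added by a safe-edge step. ∎

A *2-matching* is an edge set of maximum degree at most 2. We use the following theorem of Kobayashi and Noguchi [KN25]; see also Paluch [Pal23].

**Theorem 2 ([KN25]).** *Let M₁ and M₂ be triangle-free 2-matchings of a simple graph. Then M₁△M₂ can be partitioned into trails alternating between M₁ and M₂ such that, for each trail T of the partition, M₁△T is a triangle-free 2-matching.*

Theorem 2 yields a local search scheme for triangle-free 2-matching. Our problem has the extra constraint that each cluster be met. We handle it by building, for the analysis only, a matching instance that depends on the two covers being compared.

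Call a cluster *light* if it has at most 1/δ vertices. A *weak cover* is defined like an anchored cover, but only has to meet the light clusters.

**Lemma 13.** *Let 𝒫 be a weak cover with more than p\*+δn paths. There is a weak cover with fewer paths that differs from 𝒫 in O(1/δ²) vertices and edges.*

*Proof.* Let 𝒫* be an anchored cover with p* paths. Let W and W* be the vertex sets covered by 𝒫 and 𝒫*.

*Choosing anchors.* Consider a light cluster. If it contains a vertex of W∩W*, choose one as its *anchor*. Otherwise, take a shortest safe path in the cluster from a vertex a∈W to a vertex b∈W*. Its inner vertices lie outside W∪W*. Call it the *reserve path*, and identify a with b to form the anchor.

Let G′ be the union of 𝒫 and 𝒫* after these identifications, with parallel edges merged. No two vertices of the same cover are identified. Thus both covers appear in G′ as families of disjoint paths and cycles, and both cover every anchor.

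*A matching instance.* For each vertex v of G′ covered by only one family, add a new 4-cycle and join v to two adjacent vertices of it. Call the resulting simple graph G″. It has at most 5n vertices.

Extend each family as follows. If it covers v, add the new 4-cycle. If it does not, add the 5-cycle through v and the four new vertices. This gives triangle-free 2-matchings M₁ and M₂ from 𝒫 and 𝒫*, with unchanged numbers of paths.

A 2-matching M of G″ has exactly |V(G″)|−|M| path components, counting isolated vertices. Hence |M₂|−|M₁|>δn. Each trail in Theorem 2 changes the size of M₁ by at most 1, so more than δn trails increase it. The total length of the trails is at most 10n. Some increasing trail T therefore has length at most 10/δ. The 2-matching N=M₁△T is triangle-free and has one path fewer than 𝒫.

*Returning to G′.* Delete all the added vertices. Also delete v whenever N contains both edges from v to its added 4-cycle; in that case its whole component disappears. If N contains just one of these edges, that edge is a bridge of N, and the deletion merely shortens a path. So the number of paths does not increase, and all anchors remain covered.

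*Returning to G.* Realize each edge by its preimage in 𝒫 if it has one, and by its preimage in 𝒫* otherwise. Consider an anchor formed from a and b. If one realized edge ends at a and the other at b, insert the reserve path. Otherwise use the vertex at which its edges end, or a if it has no edges.

Reserve paths are pairwise disjoint and their interiors avoid W∪W*. We thus obtain disjoint paths and cycles. The number of paths is unchanged, no cycle gets shorter, and every light cluster is met.

All changes to 𝒫 occur at T or on reserve paths at its vertices. Each reserve path has at most 1/δ vertices, which gives the bound O(1/δ²). ∎

*Proof of Lemma 2.* Start with n single-vertex paths. Search by enumeration for an improvement of the size given in Lemma 13, and repeat while one exists. After at most n rounds we have a weak cover with at most p*+δn paths.

At most δn clusters are not light. Add a single-vertex path in each one that is not yet met, and apply Lemma 12. ∎

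## C Path Elimination

We prove Lemma 3. We first show how to absorb tails, and then how to reduce the number of free paths.

Suppose the core K has tails. Let U consist of the vertices of K and of its tails, and call the components of G−U *regions*. A *link* is a path with distinct ends in U and no inner vertex in U, subject to two conditions:

- it is not an edge of the configuration;
- it meets each part outside U in at most one subpath of that part.

Any two vertices of U adjacent to the same region are joined by a link through that region. To find one, take a path in the region with its parts contracted, and expand it.

To *absorb* a link, add it to K together with every core, small cycle, and idle vertex that it meets. For a free path that it meets, the common subpath joins K, and the at most two remaining pieces become tails.

Each part met releases at least one credit. For a free path with k vertices, this holds because the new tails need at most (k−1+6)/4 credits. A link meeting r parts has r+1 new edges. Hence **absorbing a link raises the cost by at most 1**. We do so only when the link becomes part of an ear of K, so that K stays FC.

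The exchange in the next proof comes from the bridge covering procedure of [GGJ23].

**Lemma 14.** *If K has a tail, one can enlarge K without increasing the cost or the number of free paths.*

*Proof.* Let T=t₁…t_k be a tail attached at t₀. Call a vertex of T an *exit* if it has a link to U∖V(T). An exit exists, because t₀t₁ is not a bridge of G. If such a link ends on another tail, we follow that tail back to K and absorb this initial segment too. This does not increase its credit.

Moving t₁,…,t_j into K releases at least one credit if j≥4 or j=k. Let t_ℓ be the last exit. If ℓ≥4 or ℓ=k, absorb t₁,…,t_ℓ and the link at t_ℓ, and we are done.

Assume ℓ≤3 and ℓ<k. Let X consist of t₁ and the exits. It separates the nonempty set V(T)∖X from K. Since G is 2VC and satisfies (S1), either X={t₁,t₂,t₃}, or k=3 and X={t₁,t₂}.

Since t_ℓ is not a cut vertex, some link joins t_i to t_j with i<ℓ<j. In both cases above, t_{i+1} is an exit, and j≥4 or j=k.

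This link is disjoint outside U from the link at the exit t_{i+1}. Otherwise the two would use the same region, and t_j would be an exit. Form the ear that follows t₀t₁…t_i, then the link to t_j, then t_{j−1},…,t_{i+1}, and finally the link at t_{i+1}.

Absorb this ear and delete the edge t_it_{i+1}. The two links cost at most 2, the deletion saves 1, and the tail releases at least 1. ∎

**Lemma 15.** *If there is a free path and no tail, one can decrease the number of free paths without increasing the cost.*

*Proof.* Let P=p₁…p_k be a free path. None of the following operations increases the cost.

1. If p₁ is adjacent to an idle vertex or a small cycle, extend P through it. The cost is unchanged.
2. If p₁ is adjacent to a core, make P a tail. The cost changes by 1−6/4.
3. Suppose p₁ is adjacent to p_j, with j≥3. Make the cycle p₁…p_j a core and the rest of P a tail. The cost changes by (6−j)/4 if j<k, and by (3−k)/4 if j=k. We allow this operation if j≥6 or j=k. We also allow it if j=5 and some idle vertex has a safe edge to the cycle. Adding that vertex and edge to the core saves the missing 1/4.

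Call P *open* if p₁ is adjacent to another free path. Call P *ready* if p₁ has a neighbor outside P or operation 3 is allowed. A ready path is open, or can be lengthened, or can be eliminated. We show that one of these three outcomes can be reached from any P.

Consider all paths on V(P) that agree with P from the fifth position onward. If one of them is ready, use it. Otherwise, choose one that maximizes the position j of the last neighbor of its first vertex, and rename it P. Then 3≤j≤5 and j<k.

Write the cycle p₁…p_j as C=v₁…v_j, where v₁=p_j. By our choice, no Hamiltonian path of G[V(C)] ending at v₁ starts at a vertex with a neighbor outside C. In particular, v₂ and v_j have no neighbors outside C.

Since G is 2VC and satisfies (S1), we have j=5, and both v₃ and v₄ have neighbors outside C. Moreover, v₂v₅∉E, since otherwise v₃v₄v₅v₂v₁ would be a Hamiltonian path of the excluded kind.

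If neither v₂ nor v₅ has a safe edge, every solution has four edges inside V(C), contradicting (S2). By symmetry, assume v₂ has a safe edge. Its other end lies on C. Make v₂ idle, and replace P by

$$P'=v_3v_4v_5v_1p_6\dots p_k .$$

The cost is unchanged, and the cluster of v₂ still contains a non-idle vertex. Let y be a neighbor of v₃ outside C.

- If y lies on P′, it is in position at least 5. Operation 3 is allowed, using v₂ as the idle vertex if necessary.
- If y lies in a core or on another free path, we can eliminate P′ or it is open.
- If y lies on a small cycle, operation 1 gives a path with more than k vertices.
- If y is idle, it has a safe edge to some vertex y′. Since P was not ready, y′∉V(C). Prepending y to P′ gives a path with k vertices. It is ready, because y′ lies outside it or in position at least 6.

Repeating this procedure, we either eliminate a free path or make P open. A vertex that becomes idle has no neighbor outside its own path, so other open paths stay open. We may therefore assume that all free paths are open.

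If the first vertex of one path is adjacent to an end of another, concatenate the two. This changes the cost by 1−9/4.

Otherwise there is a cyclic sequence of r≥2 free paths in which the first vertex of each is adjacent to an inner vertex of the next. These r edges and the corresponding initial segments form a cycle. Make this cycle a core and the remaining segments tails.

An initial segment with j≥2 vertices releases (j+6)/4≥2 credits. The cost therefore changes by at most r+2−2r≤0. ∎

*Proof of Lemma 3.* Apply Lemma 14 while a tail exists. When none exists but a free path remains, apply Lemma 15 and repeat. All tails are always attached to a single core. There are at most n applications of Lemma 15, with at most n applications of Lemma 14 before or after each. ∎

## References

[AHM22] D. Adjiashvili, F. Hommelsheim, M. Mühlenthaler. Flexible graph connectivity. *Mathematical Programming*, 2022. arXiv:1910.13297.

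[BCHI24] S. Boyd, J. Cheriyan, A. Haddadan, S. Ibrahimpur. Approximation algorithms for flexible graph connectivity. *Mathematical Programming*, 2024.

[BGG+25] M. Bosch-Calvo, M. Garg, F. Grandoni, F. Hommelsheim, A. Jabal Ameli, A. Lindermayr. A 5/4-approximation for two-edge connectivity. *STOC*, 2025. arXiv:2408.07019.

[BGJ23] M. Bosch-Calvo, F. Grandoni, A. Jabal Ameli. A PTAS for triangle-free 2-matching. Preprint, 2023.

[CSS01] J. Cheriyan, A. Sebő, Z. Szigeti. Improving on the 1.5-approximation of a smallest 2-edge connected spanning subgraph. *SIAM Journal on Discrete Mathematics*, 2001.

[Fer98] C. G. Fernandes. A better approximation ratio for the minimum size k-edge-connected spanning subgraph problem. *Journal of Algorithms*, 1998.

[GGJ23] M. Garg, F. Grandoni, A. Jabal Ameli. Improved approximation for two-edge-connectivity. *SODA*, 2023. arXiv:2209.10265.

[Har24] D. Hartvigsen. Finding triangle-free 2-factors in general graphs. *Journal of Graph Theory*, 2024.

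[HJS24] D. Hyatt-Denesik, A. Jabal Ameli, L. Sanità. Improved approximations for flexible network design. *ESA*, 2024. arXiv:2404.08972.

[HLL25] F. Hommelsheim, A. Lindermayr, Z. Liu. A better-than-5/4-approximation for two-edge connectivity. arXiv:2509.19655, 2025.

[HVV19] C. Hunkenschröder, S. Vempala, A. Vetta. A 4/3-approximation algorithm for the minimum 2-edge connected subgraph problem. *ACM Transactions on Algorithms*, 2019.

[IV25] S. Ibrahimpur, L. A. Végh. An O(log n)-approximation algorithm for (p,q)-flexible graph connectivity via independent rounding. arXiv:2501.12549, 2025.

[JKN26] A. Jabal Ameli, Y. Kobayashi, T. Noguchi. An approximation algorithm for 2-vertex-connectivity via cycle-restricted 2-edge-covers. arXiv:2605.10058, 2026.

[KN23] Y. Kobayashi, T. Noguchi. An approximation algorithm for two-edge-connected subgraph problem via triangle-free two-edge-cover. *ISAAC*, 2023. arXiv:2304.13228.

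[KN25] Y. Kobayashi, T. Noguchi. Validating a PTAS for triangle-free 2-matching via a simple decomposition theorem. *SOSA*, 2025. arXiv:2410.17508.

[KV94] S. Khuller, U. Vishkin. Biconnectivity approximations and graph carvings. *Journal of the ACM*, 1994.

[Pal23] K. Paluch. Triangle-free 2-matchings. arXiv:2311.13590, 2023.

[SV14] A. Sebő, J. Vygen. Shorter tours by nicer ears. *Combinatorica*, 2014.
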